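\documentclass[10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{{\rm id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ob}{\overline\Omega}

\begin{document}

\title{\textbf{Non-uniqueness from smooth data for age structured equations with directed dispersal}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Gurtin--MacCamy model for an age-structured population with finite maximal age whose individuals move down the gradient of the total density. We prove that its Cauchy problem is ill posed in two space dimensions. For every smooth bounded domain, every power pressure law and all smooth bounded birth and death rates, there is a $C^\infty$ initial distribution that gives rise to uncountably many solutions with distinct total populations. There is no external forcing and all ages share the same velocity. When the solutions separate, their total populations are positive and have continuous gradients. Uniqueness also fails for an initial distribution that has constant total population and lies in $L^q$ for every finite $q$. The proof rests on a general result about Darcy flows driven by sinks attached to the particles, in which a horseshoe amplifies a perturbation through infinitely many scales in finite time.

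\vspace{0.2in}\noindent \textbf{Key words}. Age-structured problem with nonlinear diffusion, Gurtin--MacCamy model, porous medium equation, non-uniqueness, Lagrangian flow, horseshoe.

\vspace{0.1in}\noindent \textbf{2020 Mathematics Subject Classification}. 35A02, 35K65, 35Q92, 92D25, 37D05.
\end{abstract}

\section{Introduction}

The analysis of populations structured by both age and position goes back to Gurtin and MacCamy \cite{GM77,GM81}. When individuals disperse at random, the Cauchy problem is now well understood. We refer to Webb \cite{Webb} for a survey, to Walker \cite{Walker} for quasilinear parabolic dispersal, and to Ducrot, Magal and Thorel \cite{DMT} for non-homogeneous boundary conditions. The last paper, from which the present one started, sets up the linear problem in the spaces $L^p(0,\infty;L^q(\Omega))$ as a basis for nonlinear dynamics. Gurtin and MacCamy, however, also proposed a second mechanism, called directed dispersal, in which individuals move in order to avoid crowding. For this mechanism no comparable well-posedness theory is available in more than one space dimension.

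This work deals with the directed dispersal problem
\begin{equation}\label{GM}
\begin{cases}
(\partial_t+\partial_a)u-\dv_x\left(u\nabla p(P)\right)=-\mu(a)u, & t>0,\;a\in(0,a_\dagger),\;x\in\Omega,\\
u(t,0,x)=\int_0^{a_\dagger}\beta(a)u(t,a,x)\d a, & t>0,\;x\in\Omega,\\
u\nabla p(P)\cdot{\bf n}=0, & t>0,\;a\in(0,a_\dagger),\;x\in\partial\Omega,\\
u(0,a,x)=u_0(a,x), & a\in(0,a_\dagger),\;x\in\Omega,
\end{cases}
\end{equation}
where
$$
P(t,x)=\int_0^{a_\dagger}u(t,a,x)\d a,\qquad p(P)=P^\gamma/\gamma .
$$
Here ${\bf n}$ is the outer normal, $a_\dagger<\infty$ is the maximal age, and $\beta$ and $\mu$ are the birth and death rates. The classical model corresponds to $\gamma=1$.

In one space dimension, problems of this kind were studied by MacCamy \cite{MacCamy}, Busenberg and Iannelli \cite{BI1,BI2} and Hern\'andez \cite{Hernandez}. Busenberg and Iannelli obtained existence and uniqueness results by following the age profile along the particle paths. In higher dimension, systems with the same structure have reappeared as models of tissue growth. Weak solutions have been constructed for finitely many species \cite{GPS,Jacobs1}, for a continuous trait \cite{David} and for age structure (see \cite{Wildes}), and Jacobs \cite{Jacobs2} has constructed Lagrangian solutions. Uniqueness for such systems is recorded as open in \cite{Jacobs2,Wildes}. The examples of non-uniqueness known to us are produced at an interface between segregated species, either by prescribing the density there \cite{GSV} or by giving the species different drifts \cite{CJSY,EP}.

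We show that uniqueness fails for \eqref{GM} in the plane, for suitable $C^\infty$ data and whatever the smooth rates $\beta$ and $\mu$ are. This includes the case $\beta=\mu=0$. The mechanism is the following. Individuals that start at the same point travel together, and they disappear on reaching the age $a_\dagger$. The initial age distribution therefore encodes a timetable of sinks attached to the particles. If the particles are slightly displaced, so are the sinks, and this displaces other particles. We design finitely many arrangements of sinks that turn a displacement at one scale into a displacement of the same relative size at a larger scale. Infinitely many such steps fit in a finite time, so that a perturbation can emerge from the scale zero. The resulting timetable is singular at one point. The singularity is removed from the data by letting the population first fill in a very flat hole.

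Instability across infinitely many scales is a known source of non-uniqueness for the Euler equations. It was used by Vishik \cite{Vishik} with a force, and by Choi \cite{Choi} and Hou, Qin, Song and Zhang \cite{HQSZ} without a force, for unbounded initial vorticity. Our construction shares this general plan, but the amplifier has to be different. The velocity in \eqref{GM} is a gradient, and the sinks consume the material that carries them. We use sinks to stir a small region by a horseshoe map. The perturbation then grows exponentially in time, while the material consumed grows only linearly. Stirring by potential flows is an idea found in Jones and Aref \cite{JA} and in Glass and Horsin \cite{GH}, and the horseshoe is that of the H\'enon map \cite{DN}. The passage to finitely many amplifiers is a covering argument in the spirit of Hilden's proof of Lomonosov's theorem \cite{Michaels}.

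Section 2 contains the definitions, the known results that we use and the statements of our theorems. Section 3 proves a general theorem on flows with sinks, in which age does not appear. Section 4 applies it to \eqref{GM}.

\section{Definitions, assumptions and main results}

Throughout, $\Omega\subset\R^2$ is a bounded domain with smooth boundary, $0\in\Omega$ and $\gamma>0$. We write $B_r$ for the open disc of radius $r$ centred at $0$, $\nabla^\perp=(-\partial_2,\partial_1)$, and
$$
E(x)=\frac{\log|x|}{2\pi},\qquad K(x)=\nabla E(x)=\frac{x}{2\pi|x|^2},\qquad L(x)=1+\big|\log|x|\big| .
$$

\subsection{Preliminaries and definitions}

\subsubsection{Weak solutions and Darcy flows}

By a \emph{density} on a compact time interval $J$ we mean a continuous function $P\ge0$ on $J\times\Ob$ with $P^{\gamma+1/2}\in L^2(J;H^1(\Omega))$. Its \emph{velocity} is $v=-\nabla p(P)$ on $\{P>0\}$ and $v=0$ elsewhere. Thus $P|v|^2$ is integrable.

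\begin{definition}
A nonnegative function $u\in L^\infty(0,T;L^1((0,a_\dagger)\times\Omega))$ is a {\bf weak solution} of \eqref{GM} if $P=\int u\d a$ is a density and, with $v$ its velocity,
\begin{equation}\label{weak}
\iiint u\big[\partial_t\varphi+\partial_a\varphi+v\cdot\nabla\varphi-\mu\varphi+\beta(a)\varphi(t,0,x)\big]\d x\d a\d t+\iint u_0\,\varphi(0,a,x)\d x\d a=0
\end{equation}
for all $\varphi\in C^1([0,T]\times[0,a_\dagger]\times\Ob)$ that vanish at $t=T$ and at $a=a_\dagger$.
\end{definition}

\begin{definition}
Let $m\geq 0$ be a function on $J\times\Omega$. A pair $(P,X)$ is a {\bf Darcy flow with mass $m$} on $J$ if $P$ is a density, $\nabla P$ is continuous on $\{P>0\}$, and the following hold after removing a null set of labels $y\in\Omega$.
\begin{itemize}
\item[{\rm (i)}] The curve $X(\cdot,y)$ stays in $\{P>0\}$ and solves $\partial_tX=v(t,X)$.
\item[{\rm (ii)}] For each $t\in J$, the map $X(t,\cdot)$ is injective and pushes $m(t,y)\d y$ forward to $P(t,x)\d x$.
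\end{itemize}
\end{definition}

\subsubsection{Known results}

We use the classical maximum principle, H\"older estimates and Schauder estimates for uniformly parabolic equations \cite{LSU}, together with four further facts. The first two concern the problem
\begin{equation}\label{par}
\partial_tw-A\Delta w=f\text{ in }(0,T)\times\Omega,\qquad \partial_{\bf n}w=0,\qquad w(0)=0,\qquad T\le1 .
\end{equation}

\begin{itemize}
\item[(F1)] If $A$ is continuous and positive and $5\leq q<\infty$, then $\|w\|_{W^{2,1}_q}\le C\|f\|_{L^q}$. The constant depends on $A$ only through its bounds and its modulus of continuity. Moreover $\|w\|_\infty+\|\nabla w\|_\infty\le C\|f\|_{L^5}$, and $w$ and $\nabla w$ satisfy a H\"older bound of the same form. Here $W^{2,1}_q$ is the space of functions with two space derivatives and one time derivative in $L^q$. See \cite{DHP,LSU}.

\item[(F2)] If $A$ is H\"older continuous and positive, the Green function of \eqref{par} and its first two $x$-derivatives satisfy Gaussian bounds \cite{EI,GaMe}. Consequently $\|w(t)\|_{C^1}\le C\int_0^t(t-s)^{-1/2}\|f(s)\|_\infty\d s$, and $\nabla w$ is log-Lipschitz in $x$ with constant $C\|f\|_\infty$. The Neumann heat kernel satisfies
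$$
|\nabla_x^i\nabla_y^jG_\sigma(x,y)|\le C\sigma^{-1-(i+j)/2}e^{-c|x-y|^2/\sigma},\qquad i,j\le1,\quad 0<\sigma\le1 .
$$

\item[(F3)] If $\nu_0\in C_c^\infty(\R^2)$ and $0\le\nu_0\le1$, the aggregation equation $\partial_t\nu=\dv(\nu\,K*\nu)$, $\nu(0)=\nu_0$, has a smooth compactly supported solution on $[0,1/2]$, and $0\le\nu\le2$. See \cite{BLL}.

\item[(F4)] Let $P_0\ge0$ be smooth, bounded, integrable, radial and not identically zero. The porous medium equation $\partial_tP=\dv(P\nabla p(P))$ in $\R^2$ with datum $P_0$ has a bounded, continuous, radial weak solution with $\nabla P^{\gamma+1/2}\in L^2$. This solution is smooth where it is positive. Its positivity set is nondecreasing in time and eventually contains any given point. See \cite{Vazquez}.
\end{itemize}

\subsection{Assumptions and main results}

\begin{assumption}\label{ASS}
The maximal age $a_\dagger>0$ is finite, and $\beta,\mu\in C^\infty([0,a_\dagger])$ are nonnegative.
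\end{assumption}

Our main result is the following.

\begin{theorem}\label{THEO-age}
Under Assumption \ref{ASS}, the following hold.
\begin{itemize}
\item[{\rm (a)}] There are times $0<t_*<T$ and a nonnegative $u_0\in C^\infty([0,a_\dagger]\times\Ob)$, whose total population vanishes only at $x=0$, such that \eqref{GM} has uncountably many weak solutions on $(0,T)$ with pairwise distinct total populations. These solutions coincide for $t<t_*$.
\item[{\rm (b)}] The same conclusion holds, with $t_*=0$, for a datum $u_0$ that is smooth for $x\ne0$, has a positive constant total population, and satisfies $0\le u_0(a,x)\le CL(x)^2$.
\end{itemize}
In both cases each solution satisfies, for every $q<\infty$,
$$
u\in L^\infty\big(0,T;L^q((0,a_\dagger)\times\Omega)\big),\qquad P\in W^{2,1}_q((t_*,T)\times\Omega),\qquad \min_{[t_*,T]\times\Ob}P>0,
$$
and two of the total populations differ on every interval $(t_*,t_*+\varepsilon)$.
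\end{theorem}

\begin{remark}
By {\rm (b)}, uniqueness fails in all the phase spaces $L^p(0,a_\dagger;L^q(\Omega))$ with $p,q<\infty$, even in the absence of vacuum. Taking solutions independent of the additional variables gives non-uniqueness in cylinders $\Omega\times\Omega'$ of any dimension greater than two.
\end{remark}

\begin{remark}
The proof uses the departure of individuals at age $a_\dagger$, whose rate per head is not bounded in terms of $\beta$ and $\mu$. It does not cover mortality rates that blow up at $a_\dagger$. Nor does it decide uniqueness when $a_\dagger=\infty$ with bounded rates, or for finitely many species.
\end{remark}

Theorem \ref{THEO-age} will be deduced from a general result on Darcy flows.

\begin{theorem}\label{THEO-flow}
There exist $0<T_0<T_0'$ and a Darcy flow $(P,X)$ on $[0,T_0']$, with $P(0,\cdot)=1$, $X(0,\cdot)=\id$ and mass $m(t,y)=\exp(-\int_0^tr(s,y)\d s)$, that enjoy the following properties.
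\begin{itemize}
\item[{\rm (a)}] The rate $r$ is smooth on $[0,T_0']\times(\Ob\setminus\{0\})$ and vanishes to infinite order at $t=0$. For all $i,j\geq0$,
\begin{equation}\label{rate}
-1\le r\le CL(y)^2,\qquad \int_0^{T_0'}|r|\d t\le C,\qquad |y|^j|\partial_t^i\nabla^jr|\le C_{ij}L(y)^{C_{ij}} .
\end{equation}
\item[{\rm (b)}] There are uncountably many functions $Q\in\bigcap_{q<\infty}W^{2,1}_q((0,T_0)\times\Omega)$, with $Q(0,\cdot)=1$, each of which is a limit of the following kind. There are $\varepsilon_N\to0$ and Darcy flows $(Q_N,Y_N)$ on $[\varepsilon_N,T_0]$ with the same mass $m$ such that
$$
\tfrac12\le Q_N\le2,\qquad |Y_N(t,y)-X(t,y)|\le Ct,\qquad \sup_{[\varepsilon_N,T_0]}\|Q_N(t)-Q(t)\|_{C^1(\Ob)}\to0 .
$$
One of these functions is $P$, and another differs from $P$ on every interval $(0,\varepsilon)$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{THEO-flow}}

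At very small scales the density relaxes almost instantly, so that a sink of intensity $\nu$ creates the velocity $-K*\nu$. We first study the linearization of this approximate model and construct the amplifiers. We then return to the true equation.

\subsection{The linearized problem}

A \emph{control} is a compactly supported function $\nu\ge0$ on $[0,T]\times\R^2$ which is smooth on each of finitely many consecutive closed time intervals. We set $V=-K*\nu$ and denote its flow by $\Phi_t$. Note that $\dv V=-\nu$ and that $\nabla V$ is symmetric. An infinitesimal displacement $\xi$ of the particles, and hence of the sinks, obeys
\begin{equation}\label{lin}
\mathcal L\xi:=\partial_t\xi+V\cdot\nabla\xi-\xi\cdot\nabla V=K*(\xi\cdot\nabla\nu).
\end{equation}
For a continuous datum $\xi_0$ we read \eqref{lin} as the Volterra equation
\begin{equation}\label{duhamel}
\xi(t)=(\Phi_t)_*\xi_0+\mathcal E_t\xi_0,\qquad \mathcal E_t\xi_0=\int_0^t(\Phi_t\Phi_s^{-1})_*\big[K*(\xi\cdot\nabla\nu)(s)\big]\d s,
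\end{equation}
where the lower star is the push-forward of vector fields. It has a unique solution. The term $\mathcal E_t\xi_0$ depends only on the restriction of $\xi_0$ to the bounded set $\bigcup_s\Phi_s^{-1}(\supp\nu(s))$, and it does so continuously for the uniform norm. If $\xi_0$ is bounded in $C^1$, so is $\xi(t)$.

Constant fields solve \eqref{lin}, and $(\partial_t+V\cdot\nabla)\dv\xi=0$. The equation is invariant under simultaneous translations and dilations of the space variable in $\nu$ and $\xi$. It is also invariant under the time change $(\nu,\xi)\mapsto(\theta'\,\nu\circ\theta,\xi\circ\theta)$. Taking $\theta$ flat at the junctions, we can turn any control into an element of $C_c^\infty((0,1)\times\R^2)$ without changing the final state.

If $\xi=\nabla^\perp\psi$ in $\R^2$, the Helmholtz decomposition of $\nu\xi$ shows that \eqref{lin} is obtained by applying $\nabla^\perp$ to
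\begin{equation}\label{stream}
\partial_t\psi+V\cdot\nabla\psi=f,\qquad f(t,x)=-\int K(x-y)\cdot\nabla\psi(t,y)\,\nu(t,y)\d y .
\end{equation}
Equivalently, $\partial_t\psi(x)=\int\nu(y)K(x-y)\cdot(\nabla\psi(x)-\nabla\psi(y))\d y$, so affine functions are stationary. Finally, $K*\dv$ is an orthogonal projection in $L^2$. For divergence-free $\xi\in H^1$ we therefore have
\begin{equation}\label{energy}
\begin{split}
\frac{\rm d}{{\rm d}t}\|\xi\|_{L^2}&\le C\|\nabla V\|_\infty\|\xi\|_{L^2},\\
\frac{\rm d}{{\rm d}t}\|\nabla\xi\|_{L^2}&\le C\|\nabla V\|_\infty\|\nabla\xi\|_{L^2}+C\|\nabla^2V\|_\infty\|\xi\|_{L^2}.
\end{split}
\end{equation}

Our first lemma produces a horseshoe. Set $\Sigma=[-2,2]^2$ and $J_\pm=[\pm1-\frac12,\pm1+\frac12]$.

\begin{lemma}\label{LE-horse}
There are $R>0$ and a control $\nu^H\le1$, supported in $\{R-2<|x|<R-1\}$, whose final flow map $F=(F_1,F_2)$ has the following properties.
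\begin{itemize}
\item[{\rm (i)}] The trajectories issued from $\Sigma$ stay in $B_{R-3}$.
\item[{\rm (ii)}] For each sign $\omega$ and each $(c,b)\in\Sigma$ there is a unique $A_\omega(c,b)\in J_\omega$ with $F_1(A_\omega(c,b),b)=c$. The map $(c,b)\mapsto\big(A_\omega(c,b),F_2(A_\omega(c,b),b)\big)$ sends $\Sigma$ into itself and is $\frac14$-Lipschitz for the maximum norm.
\item[{\rm (iii)}] There are a smooth curve $\Gamma:(-1,1)\to J_+\times[-2,2]$ with $\Gamma'(0)\ne0$ and a number $\varrho$ with $|\varrho|<1$ such that $F(\Gamma(r))=\Gamma(\varrho r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the H\'enon map $F^0(x)=(100(x_1^2-1)-x_2,\,x_1)$. For it, both components of the map in (ii) equal $\pm\sqrt{1+(c+b)/100}$, and there is a hyperbolic fixed point near $(1,1)$. Thus (ii) and (iii) hold for every smooth $F$ close to $F^0$ in $C^1(\Sigma)$. Indeed (ii) follows from the implicit function theorem, and $\Gamma$ is the linearizing parametrization of the one-dimensional stable manifold.

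We claim that $F^0$ is a $C^1(\Sigma)$-limit of finite compositions of flows of gradients of harmonic polynomials of degree at most $3$. Degree $1$ gives the translations. Degree $2$ gives the exponentials of trace-free symmetric matrices, which generate $SL_2(\R)$. In degree $3$ take the field $(2x_1x_2,\,x_1^2-x_2^2)$. Its flow at time $\tau M^{-3}$, conjugated by ${\rm diag}(M,M^{-1})$, is the flow at time $\tau$ of
$$
\big(2M^{-4}x_1x_2,\;x_1^2-M^{-4}x_2^2\big).
$$
As $M\to\infty$ this tends to the shear $(x_1,x_2+\tau x_1^2)$. The claim follows, since $F^0$ is the composition of a shear, a translation and a rotation.

Fix such a composition close to $F^0$, and then $R$ so large that (i) holds. Let $\theta\ge0$ be a nonzero bump function supported in $(R-2,R-1)$. In complex notation, if
$$
\nu(y)=\theta(|y|)\Big(b_0+{\rm Re}\sum_{j=1}^3b_j(y/|y|)^j\Big),
$$
then $E*\nu(x)={\rm const}-\sum_{j=1}^3c_j{\rm Re}(b_jx^j)$ in $B_{R-2}$, with $c_j>0$. So each of the above fields is realized there, with $\nu\ge0$ if $b_0$ is large. Slowing down time gives $\nu\le1$.
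\end{proof}

We record the usual consequences of (ii). Let $\omega\in\{+,-\}^n$ and $b,c\in[-2,2]$. By the contraction principle there is a unique orbit $z_j=F^jz_0$, $0\le j\le n$, with $z_j\in J_{\omega_j}\times[-2,2]$ for $j<n$, such that $z_0$ has second coordinate $b$ and $z_n$ has first coordinate $c$. It depends continuously on $b$ and $c$. Two such orbits with the same word satisfy
\begin{equation}\label{shadow}
|z_j-z_j'|_\infty\le4^{-j}|b-b'|+4^{j-n}|c-c'| .
\end{equation}
To see this, let $e_j$ be the larger of the differences of the first coordinates at step $j$ and of the second coordinates at step $j+1$. Then $e_j\le\frac14\max(e_{j-1},e_{j+1})$ for $0\le j<n$, with $e_{-1}=|b-b'|$ and $e_n=|c-c'|$, and we iterate.

As $b$ varies, $z_n$ describes a vertical segment $I(\omega,c)\subset\Sigma$. Since $F$ is injective, the segments belonging to different words are disjoint.

The next lemma is the core of the paper. It gives a very large dipole moment $\iint\nu\xi$ in a logarithmic time.

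\begin{lemma}\label{LE-growth}
There is an integer $n_*$ with the following property. Let $\psi_0\in C^2_c(\R^2)$ be such that $\nabla\psi_0(0)=0$ and $H=\nabla^2\psi_0(0)$ is not a multiple of the identity. For every small $s>0$ there is a control $\nu\le2$, supported in $\overline{B_R}$ and of duration $T\le n_*\log(1/s)$, for which the solution of \eqref{lin} with $\xi(0,x)=s^{-1}(\nabla^\perp\psi_0)(sx)$ satisfies
$$
\sup_{t\le T}\|\xi(t)\|_{L^2}\le s^{-n_*},\qquad \sup_{t\le T}\left|\int_0^t\!\!\int\nu\,\xi\d x\d t'\right|\ge\frac{s^{-4}}{20}.
$$
\end{lemma}

\begin{proof}
Multiplicative constants may depend on $\psi_0$, but all exponents of $s$ below are absolute. We use \eqref{stream} with $\psi(0,x)=s^{-2}\psi_0(sx)$. Set $h=s^5$ and $z_*=\Gamma(0)$, and let $l$ be the least integer with $4^{-l}\le s^{15}$.

\medskip\noindent{\bf Step 1: a small wrinkle.}
Choose $\nu^W\in C_c^\infty(\R^2)$, with $0\le\nu^W\le1$, such that
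$$
x\mapsto\int\nu^W(y)\,K(x-y)\cdot H(x-y)\d y
$$
is not constant on the line $\R\Gamma'(0)$. As $H$ is not a multiple of the identity, any bump concentrated near a point off this line will do. This function is bounded, so its restriction to the line is not a polynomial. Hence there are equally spaced numbers $r_0,\dots,r_3$ such that the third difference
$$
D[\phi]=\sum_{i=0}^3(-1)^i\binom3i\phi(r_i)
$$
does not vanish on this restriction. The function is the time derivative at $t=0$ of the solution of \eqref{stream} with control $\nu^W$ and datum $\frac12x\cdot Hx$. So there is $\delta\in(0,1]$ such that the value $\Psi$ of this solution at time $\delta$ satisfies $c_*:=D[\Psi(r\Gamma'(0))]\ne0$.

Apply the control $\nu^W((x-z_*)/h)$ for a time $\delta$, and call $\psi^{(0)}$ the resulting stream function. Let $\mathfrak a$ be the affine part of $\psi(0,\cdot)$ at $z_*$; its gradient is bounded as $s\to0$. We have $h^{-2}(\psi(0,\cdot)-\mathfrak a)(z_*+hx)\to\frac12x\cdot Hx$ in $C^1_{\rm loc}$. By scale invariance,
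$$
(\psi^{(0)}-\mathfrak a)(z_*+hx)=h^2(\Psi(x)+o(1))
$$
locally uniformly. Since $D[\mathfrak a(\Gamma(hr))]=O(h^3)$, we get
\begin{equation}\label{wrinkle}
D[\psi^{(0)}(\Gamma(hr))]=h^2(c_*+o(1)).
\end{equation}
Scale invariance and \eqref{duhamel}, applied to $\xi-\nabla^\perp\mathfrak a$, also show that $\nabla\psi^{(0)}$ is bounded on $\Sigma$, uniformly in $s$.

\medskip\noindent{\bf Step 2: stirring.}
Next apply $\nu^H$ repeatedly, $n=4l$ times. We claim that at some time during this process
\begin{equation}\label{threshold}
\|\xi\|_{L^1(B_{R-1})}\ge s^{-4}.
\end{equation}
Suppose not. Then $f$ in \eqref{stream} is bounded by $Cs^{-4}$ in $C^3(B_{R-3})$. If $\psi^{(j)}$ is the stream function after $j$ repetitions, Lemma \ref{LE-horse} (i) gives
$$
\psi^{(j+1)}(Fz)=\psi^{(j)}(z)+f_j(z)\quad\text{on }\Sigma,\qquad \|f_j\|_{C^3(\Sigma)}\le Cs^{-4}.
$$
Fix $c\in[-2,2]$ and a word $\omega$ of length $n$ whose first $2l$ letters are $+$. For $i=0,\dots,3$, let $(z_j^i)$ be the corresponding orbit for which $b$ is the second coordinate of $\Gamma(hr_i)$. We apply \eqref{shadow} first to the initial $2l$ steps of this orbit and of the orbit of $\Gamma(hr_i)$, and then to the full orbits. This gives
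$$
|z_j^i-\Gamma(\varrho^jhr_i)|\le C4^{j-2l}\quad(j\le l),\qquad |z^i_j-z^0_j|\le C4^{-j}\quad(j\le n).
$$
Using the first bound for $j\le l$ and the second for $j>l$, we obtain
$$
\sum_{i=0}^3(-1)^i\binom3i\psi^{(n)}(z_n^i)=D[\psi^{(0)}(\Gamma(hr))]+\sum_{j\le l}D[f_j(\Gamma(\varrho^jhr))]+O(s^{-4}4^{-l}).
$$
The $j$-th term of the last sum is $O(s^{-4}|\varrho|^{3j}h^3)$. So the last two terms are $O(s^{11})=o(h^2)$, and by \eqref{wrinkle} the left-hand side has modulus at least $|c_*|h^2/2$. The four points $z_n^i$ lie on $I(\omega,c)$, whence
$$
\int_{I(\omega,c)}|\partial_2\psi^{(n)}|\d x_2\ge|c_*|h^2/16 .
$$
Summing over the $2^{2l}\geq s^{-15}$ admissible words and integrating in $c$ gives $\|\xi\|_{L^1(\Sigma)}\ge|c_*|s^{-5}/4$ at the final time. For small $s$ this contradicts our supposition, and the claim is proved.

We stop at a time when \eqref{threshold} holds. Initially $\|\xi\|_{H^1}\le Cs^{-2}$. So far $\nabla V$ has been bounded, by an absolute constant in Step 2, and $|\nabla^2V|\le C/h$. By \eqref{energy}, we have $\|\xi\|_{H^1}\le s^{-C_1}$ up to the stopping time, with $C_1$ absolute.

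\medskip\noindent{\bf Step 3: emission.}
By \eqref{threshold} there are a unit vector $e$ and a set $A\subset B_{R-1}$ with $\int_A\xi\cdot e\ge s^{-4}/4$. Let $\nu_0$ be the mollification of the indicator function of $A$ at scale $s^{C_1}$. The $H^1$ bound gives
$$
\int\nu_0\,\xi\cdot e\ge s^{-4}/4-C\ge s^{-4}/5 .
$$
For a time $1/2$ we use as control the solution $\nu$ given by (F3). Its support stays in $\overline{B_R}$, because $V$ points inwards on any circle that surrounds the support. Since $\partial_t\nu+\dv(\nu V)=0$ and $K$ is odd,
$$
\frac{\rm d}{{\rm d}t}\int\nu\xi=\int\nu\,\xi\cdot\nabla V+\int\nu\,K*\dv(\nu\xi)=\int\nu\,\xi\cdot\nabla V+\int\dv(\nu\xi)\,V=0 .
$$
Thus $\iint\nu\xi$ changes by at least $s^{-4}/10$ during this step, which proves the lower bound.

For the upper bound, we use the elementary estimate $\|\nabla V\|_\infty\le C\log(2+\|\nabla\nu\|_\infty)$. The equation $\partial_t\nu+V\cdot\nabla\nu=\nu^2$ gives $\frac{\rm d}{{\rm d}t}\|\nabla\nu\|_\infty\le(\|\nabla V\|_\infty+4)\|\nabla\nu\|_\infty$. By Gronwall's lemma, $\|\nabla V\|_\infty\le C\log(1/s)$ with $C$ absolute. The first inequality in \eqref{energy} concludes the proof.
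\end{proof}

\subsection{A finite family of amplifiers}

For a vector field $\xi$ and $\rho\ge1$ set
$$
[\xi]_\rho=\max_{j\le2}\ \operatorname*{ess\,sup}_{|x|\ge\rho}|x|^j|\nabla^j\xi(x)| .
$$
We identify $\R^2$ with $\mathbb C$. Let $\mathcal W$ be the compact set of multipole fields
$$
w(x)=\overline{\sum_{n=0}^{n_*}\alpha_nx^{-n-2}},\qquad\max_n|\alpha_n|=1 .
$$
These fields are free of divergence and curl, and neither $w$ nor $\nabla w$ vanishes identically on the circle $|x|=3$. Let $\mathcal C$ be the set of divergence-free fields $\xi$ on $\{|x|\ge1\}$ such that $[\xi-w]_1\le\varepsilon_0$ for some $w\in\mathcal W$. We fix $\varepsilon_0>0$ so small that every $\xi\in\mathcal C$ satisfies
\begin{equation}\label{nondeg}
\max_{|x|=3}|\xi|\ge\varepsilon_0,\qquad\max_{|x|=3}|\nabla\xi+\nabla\xi^T|>0 .
\end{equation}
The set $\mathcal C$ is compact for locally uniform convergence. We put $M_0=\sup_{\mathcal C}[\xi]_1$, and we extend the elements of $\mathcal C$ to $\R^2$ with a uniform $C^1$ bound. The extensions need not be divergence-free.

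We call a control $\nu\in C_c^\infty((0,1)\times\R^2)$ \emph{gentle} if it is supported in $\{\frac52\le|x|\le\frac72\}$ and
\begin{equation}\label{gentle}
\int_0^1\|V\|_\infty\d t\le\frac18,\qquad\int_0^1\max_{j\le3}\ \sup_{|x|\notin(2,4)}(1+|x|)^j|\nabla^jV|\d t\le\frac18 .
\end{equation}
For a gentle control, differentiating twice and integrating along the trajectories gives
\begin{equation}\label{transport}
[\xi(t)]_6\le C_0\Big([\xi(0)]_5+\int_0^t[\mathcal L\xi]_5\d t'\Big),
\end{equation}
with $C_0$ absolute.

We now fix the ratio $\lambda\ge10$ between successive scales, so large that
\begin{equation}\label{lambda}
\lambda\varepsilon_0\ge4C_0M_0+8(M_0+2),\qquad[w(\cdot-x_0/\lambda)-w]_1\le\varepsilon_0/8\quad\text{for }w\in\mathcal W,\ |x_0|=3 .
\end{equation}
Set $\mathcal S\xi(x)=\lambda^{-1}\xi(\lambda x)$, so that $[\mathcal S\xi]_1=\lambda^{-1}[\xi]_\lambda$.

\begin{proposition}\label{PROP-amp}
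There is a finite set $\mathcal N$ of gentle controls with the following property. For every $\xi_0\in\mathcal C$ there are $\nu\in\mathcal N$ and $w\in\mathcal W$ such that the solution of \eqref{lin} satisfies $[\mathcal S\xi(1)-w]_1\le\varepsilon_0/2$.
\end{proposition}

\begin{proof}
By \eqref{transport} and \eqref{lambda}, $[\mathcal S(\Phi_1)_*\xi_0]_1\le\varepsilon_0/4$ for every gentle control. So it suffices to obtain
\begin{equation}\label{goal}
[\mathcal S\mathcal E_1\xi_0-w]_1<\varepsilon_0/4 .
\end{equation}
For fixed $\nu$ and $w$, this condition on $\xi_0$ is open for the uniform norm on $\{2\le|x|\le4\}$, by \eqref{duhamel} and \eqref{transport}. Since $\mathcal C$ is compact, it is enough to find $\nu$ and $w$ for each given $\xi_0\in\mathcal C$.

By \eqref{nondeg}, pick $x_0$ with $|x_0|=3$ at which $\nabla\xi_0$ has a nonzero symmetric part. There is $\psi_0\in C^2_c(\R^2)$ with $\nabla^\perp\psi_0(x)=\xi_0(x_0+x)-\xi_0(x_0)$ on $B_{1/2}$, and it satisfies the hypotheses of Lemma \ref{LE-growth}. Let $\nu^s$ and $\xi^s$ be given by that lemma, and use the control $\nu(t,x)=\nu^s(t,(x-x_0)/s)$. The two integrals in \eqref{gentle}, taken over its duration, are $O(s\log(1/s))$. In particular the particles that meet $\supp\nu$ start within distance $1/2$ of $x_0$. Therefore
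$$
\xi(t,x)=\xi_0(x_0)+s\,\xi^s(t,(x-x_0)/s)\quad\text{on }\supp\nu(t).
$$
For small $s$ it follows that
\begin{equation}\label{moments}
\iint\nu|\xi|\le s^{-n_*},\qquad\sup_t\left|\int_0^t\!\!\int\nu\xi\right|\ge\frac1{40s}.
\end{equation}

Let $Z=K*\dv(\nu\xi)$ be the right-hand side of \eqref{lin}. For $|x|\ge5$,
$$
\overline{Z(t,x)}=-\frac1{2\pi}\int\frac{\nu\xi\d y}{(x-y)^2}=\sum_{n\ge0}\frac{\lambda^{n+3}\alpha_n'(t)}{(x-x_0)^{n+2}},\qquad
\alpha_n(t)=-\frac{n+1}{2\pi\lambda^{n+3}}\int_0^t\!\!\int\nu\xi\,(y-x_0)^n .
$$
By \eqref{moments}, for small $s$ there is a first time $T$ at which $\max_{n\le n_*}|\alpha_n|=1$. We stop the control at that time. Since $|y-x_0|\le Rs$ on $\supp\nu$, the part $Z'$ of $Z$ formed by the terms $n>n_*$ satisfies $\int_0^T[Z']_5\d t=O(s)$. Set
$$
\widehat Z(t,x)=\overline{\sum_{n\le n_*}\lambda^{n+3}\alpha_n(t)(x-x_0)^{-n-2}} .
$$
For $t\le T$, $|x|\geq5$ and $j\le3$, the quantities $|x|^j|\nabla^j\widehat Z|$ are bounded independently of $s$. Moreover
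$$
\mathcal L(\mathcal E_t\xi_0-\widehat Z)=Z'-V\cdot\nabla\widehat Z+\widehat Z\cdot\nabla V .
$$
A time change makes the control gentle, and then \eqref{transport} gives $[\mathcal E_T\xi_0-\widehat Z(T)]_6\to0$ as $s\to0$. Finally $\mathcal S\widehat Z(T)=w(\cdot-x_0/\lambda)$ for some $w\in\mathcal W$. So \eqref{goal} follows from \eqref{lambda}.
\end{proof}

\subsection{The reference flow}

From now on $\mathcal N$ is fixed, and constants may depend on it. For $k\ge k_0$, where $k_0$ is a large integer, set
$$
t_k=1/k,\qquad I_k=[t_{k+1},t_k],\qquad\tau_k=t_k-t_{k+1},\qquad\ell_k=\lambda^{-k}.
$$
We call $I_k$ the \emph{stage} $k$. Thus $k$ decreases as time increases. On $I_k$ we write $\ell=\ell_k$, $\tau=\tau_k$ and $\sigma=(t-t_{k+1})/\tau$. The notation $f\lesssim g$ means $f\le Ck^Cg$. The constants do not depend on $k$, on $k_0$ or on the choices of controls made below.

Choose a control $\nu_k\in\mathcal N$ for each stage, with velocity $V_k$. Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $0$. On $I_k$ define
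$$
w=\frac{\ell^2}{\tau}\chi(x)\,(E*\nu_k)(\sigma,x/\ell),\qquad P=(1+(\gamma+1)w)^{\frac1{\gamma+1}},\qquad v=-\frac{\nabla w}P,\qquad\kappa=\frac{\Delta w-\partial_tP}{P}.
$$
Then $v=-\nabla p(P)$ and
\begin{equation}\label{ref}
\partial_tP+\dv(Pv)=-\kappa P .
\end{equation}
Near the ends of each stage, and near $\partial\Omega$, we have $P=1$, $v=0$ and $\kappa=0$. Since $|\partial_t^i\nabla^jw|\lesssim\ell^2(|x|+\ell)^{-j}$, we have $|P-1|\lesssim\ell^2$ and
\begin{equation}\label{split}
\begin{gathered}
v=\frac\ell\tau V_k(\sigma,x/\ell)+v',\qquad\kappa=\kappa_0+\kappa',\qquad\kappa_0=\frac1\tau\nu_k(\sigma,x/\ell),\\
|\partial_t^i\nabla^jv'|+|\partial_t^i\nabla^j\kappa'|\lesssim\ell^2(|x|+\ell)^{-j}.
\end{gathered}
\end{equation}
We set $T_0'=t_{k_0}$ and $P(0,\cdot)=1$.

\begin{lemma}\label{LE-ref}
Let $k_0$ be large. For any choice of the $\nu_k$, the flow $X(t,y)$ of $v$ with $X(0,y)=y$ is well defined for $y\neq0$. The function $r(t,y)=\kappa(t,X(t,y))$ has the properties in Theorem \ref{THEO-flow} {\rm (a)}, and $(P,X)$ is a Darcy flow with mass $\exp(-\int_0^tr)$.
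\end{lemma}

\begin{proof}
Away from $x=0$, the field $v$ is smooth up to $t=0$. During stage $k$ a particle moves by at most $\ell_k/4$. Hence $X$ is well defined. A particle that enters $\{|x|\le4\ell_k\}$ during stage $k$ stays in $B_{\ell_{k'}}$ during every later stage $k'$, because $\lambda\ge10$. So there is at most one stage $k$ in which it meets the annulus $\{2\ell_k\le|x|\le4\ell_k\}$. It follows that $\int|\kappa|\d t\le C$ along every trajectory.

We claim that, for $j\ge1$ and $t\in I_k$,
\begin{equation}\label{flowder}
|y|^j|\nabla^jX(t,y)|\le C_j(|X(t,y)|+\ell_k).
\end{equation}
Let $k(y)$ be the least $k\ge k_0$ with $20\ell_k\le|y|$. In the stages $k\ge k(y)$ we have $|X|\ge|y|/2$, and by \eqref{split}
$$
\sum_{k\ge k(y)}\int_{I_k}|y|^{j-1}|\nabla^jv(t,X)|\d t\le C_j\sum_{k\ge k(y)}\ell_k/|y|\le C_j .
$$
Differentiating the equation of the flow gives $|y|^j|\nabla^jX|\le C_j|y|$ in these stages. If there are later stages, then $|y|\le20\ell_{k(y)-1}$. The rescaled position $X(t_{k+1},y)/\ell_k$ is sent to the next one by $\lambda^{-1}$ times the flow map of the rescaled velocity. These flow maps, including those at intermediate times, have uniformly bounded derivatives of each order. Along the orbit, the first derivative of the step has norm at most $1/2$, except in at most one stage, by \eqref{gentle}. By the chain rule and induction on the order, the compositions have uniformly bounded derivatives of each order. This proves \eqref{flowder}.

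Now $\partial_t^ir=((\partial_t+v\cdot\nabla)^i\kappa)(t,X)$. By \eqref{split} and \eqref{flowder}, the contribution of $\kappa'$ to $|y|^j|\partial_t^i\nabla^jr|$ is $\lesssim\ell_k^2$. The contribution of $\kappa_0$ is $\lesssim1$, and it vanishes unless $20\ell_k>|y|$, in which case $k\le CL(y)$. Since $0\le\kappa_0\le Ck^2$, we obtain \eqref{rate} and the flatness at $t=0$.

Finally \eqref{ref} gives $P(t,X)\det\nabla X=\exp(-\int_0^tr)$. The points not attained by $X(t,\cdot)$ are those whose backward trajectory tends to $0$. At time $t_k$ these trajectories lie in $B_{\ell_k}$, and the Jacobian along them is bounded. Hence these points form a null set.
\end{proof}

\subsection{The perturbed flows}

Let $N>k_0$, and let controls $\nu_k$ be chosen for $k_0\le k\le N$. We describe a second flow on $[t_{N+1},T_0']$ by its density $Q$ and by the map $g(t,\cdot)$ that sends the position of a particle to its position in the reference flow. With $\tilde v=-\nabla p(Q)$, the equations are
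\begin{equation}\label{pert}
\begin{cases}
\partial_tQ+\dv(Q\tilde v)=-\kappa(t,g)Q,\qquad\partial_{\bf n}Q=0,\\
\partial_tg+\tilde v\cdot\nabla g=v(t,g),\\
Q(t_{N+1})=1,\qquad g(t_{N+1})=g_0,
\end{cases}
\end{equation}
where $g_0$ is a smooth area-preserving diffeomorphism of $\Ob$. The function $\tilde w=(Q^{\gamma+1}-1)/(\gamma+1)$ satisfies $\tilde v=-\nabla\tilde w/Q$ and
\begin{equation}\label{wtilde}
\partial_t\tilde w-Q^\gamma\Delta\tilde w=-\kappa(t,g)Q^{\gamma+1}.
\end{equation}

\begin{lemma}\label{LE-exist}
Problem \eqref{pert} has a unique solution such that $g$ is $C^1$ and $Q>0$ belongs to $C^{1+\alpha/2,2+\alpha}$ for some $\alpha>0$. Each $g(t,\cdot)$ is a diffeomorphism of $\Ob$ that pushes $Q(t,x)\d x$ forward to $P(t,x)\d x$. The map $g_0\mapsto\tilde v$ is continuous for the uniform norms.
\end{lemma}

\begin{proof}
Here the constants may depend on $N$. Given a continuous function $\rho$ with $|\rho|\le\|\kappa\|_\infty$, solve the first equation with $\rho$ in place of $\kappa(t,g)$. The solution $Q$ is bounded above and below and is H\"older continuous, uniformly in $\rho$. By \eqref{wtilde} and (F2), $\tilde v$ is uniformly log-Lipschitz. It is tangent to $\partial\Omega$, so its flow $\widetilde X_t$ and the inverse of this flow are uniformly H\"older continuous. Let $X_t$ be the flow of $v$, both flows starting at $t_{N+1}$, and put $g=X_t\circ g_0\circ\widetilde X_t^{-1}$. The map $\rho\mapsto\kappa(t,g)$ is continuous and compact, so it has a fixed point by Schauder's theorem. The fixed point is H\"older continuous, and the Schauder estimates give the stated regularity.

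Along corresponding trajectories, $Q\det\nabla\widetilde X_t$ and $P\det\nabla X_t$ solve the same linear differential equation with the same initial value. As $g_0$ preserves area, this gives the push-forward property.

Let $(Q',g')$ be a second solution. Since $\Delta\tilde w'$ and $\nabla g'$ are bounded, subtracting the equations and using (F2) gives
\begin{align*}
\|(\tilde w-\tilde w')(t)\|_{C^1}&\le C\int_{t_{N+1}}^t(t-s)^{-1/2}\big(\|\tilde w-\tilde w'\|_\infty+\|g-g'\|_\infty\big)\d s,\\
\|(g-g')(t)\|_\infty&\le C\|g_0-g_0'\|_\infty+C\int_{t_{N+1}}^t\|\tilde w-\tilde w'\|_{C^1}\d s .
\end{align*}
Uniqueness and continuity follow from Gronwall's lemma.
\end{proof}

The next lemma justifies the approximate model, uniformly in $N$.

\begin{lemma}\label{LE-static}
Let $k_0$ be large and $\|g_0-\id\|_\infty\le\ell_N$. Then on $I_k\times\Omega$, for $k_0\le k\le N$,
$$
|Q-1|\lesssim\ell^2,\qquad|g-\id|\lesssim\ell,\qquad\big|\tilde v+K*\kappa_0(t,g)\big|\lesssim\ell^2,
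$$
with constants independent of $N$. Here $\kappa_0(t,g)$ is extended by zero outside $\Omega$.
\end{lemma}

\begin{proof}
Let $t\in I_k$. Space-time norms are taken over $(t_{N+1},t)\times\Omega$. The bounds for the earlier stages are dominated by those for stage $k$. We argue by continuity, assuming that $|Q-1|$ stays below a small fixed constant up to time $t$.

Set $f=\kappa_0(t,g)Q$. The push-forward property gives $\|f(t)\|_{L^1}\lesssim\ell^2$, and clearly $\|f(t)\|_\infty\lesssim1$. By \eqref{wtilde},
$$
\partial_t\tilde w-\Delta\tilde w=-f+\mathcal R,\qquad\mathcal R=(Q^\gamma-1)(\Delta\tilde w-f)-\kappa'(t,g)Q^{\gamma+1}.
$$
By (F1) and the smallness of $Q-1$, we have $\|\Delta\tilde w\|_{L^5}\lesssim\ell^{2/5}$. Hence $\|\mathcal R\|_{L^5}\lesssim\ell^{2/5}\|\tilde w\|_\infty+\ell^2$. Extend $f$ by zero before $t_{N+1}$ and put
$$
z(t)=\int_0^1e^{s\Delta}f(t-s)\d s,
$$
where $e^{s\Delta}$ is the Neumann heat semigroup. By (F1), $\|\tilde w+z\|_\infty+\|\nabla(\tilde w+z)\|_\infty\le C\|\mathcal R\|_{L^5}$. By (F2),
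$$
|z|\lesssim\int_0^1\min(1,\ell^2s^{-1})\d s\lesssim\ell^2,\qquad|\nabla z|\lesssim\int_0^1\min(s^{-1/2},\ell^2s^{-3/2})\d s\lesssim\ell .
$$
For large $k_0$ the term $\ell^{2/5}\|\tilde w\|_\infty$ can be absorbed, so $\|\tilde w\|_\infty\lesssim\ell^2$. This closes the continuity argument. We also obtain $|\nabla(\tilde w+z)|\lesssim\ell^2$ and $|\tilde v|\lesssim\ell$, and the second equation of \eqref{pert} then gives $|g-\id|\lesssim\ell$.

It remains to compare $\nabla z$ with $-K*f(t)$. For $\phi\in C^1(\Ob)$ we have $\int f\phi=\int\kappa_0P\,\phi(g^{-1})$. Using \eqref{ref} and $(\partial_t+v\cdot\nabla)g^{-1}=\tilde v(g^{-1})$, we find
$$
\left|\frac{\rm d}{{\rm d}t}\int f\phi\right|=\left|\int P\Big[(\partial_t\kappa_0+v\cdot\nabla\kappa_0-\kappa\kappa_0)\,\phi(g^{-1})+\kappa_0\,(\tilde v\cdot\nabla\phi)(g^{-1})\Big]\right|\lesssim\ell^2\|\phi\|_{C^1}.
$$
With $\phi=\nabla_xG_s(x,\cdot)$ this gives $|\nabla e^{s\Delta}(f(t-s)-f(t))|\lesssim\ell^2/s$. The same quantity is also $\lesssim s^{-1/2}$. We split the integral at $s=\ell^4$ and conclude that
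$$
|\nabla z(t)-\nabla z_1|\lesssim\ell^2,\qquad z_1=\int_0^1e^{s\Delta}f(t)\d s .
$$
The function $z_1+E*f(t)$ has Laplacian $e^\Delta f(t)$ and normal derivative $\partial_{\bf n}E*f(t)$. As $f(t)$ is supported near the origin, both are bounded in $C^1$ by $C\|f(t)\|_{L^1}$. Thus $|\nabla z_1+K*f(t)|\lesssim\ell^2$. Since $\tilde v=-\nabla\tilde w/Q$ and $|Q-1|\lesssim\ell^2$, the last estimate follows.
\end{proof}

We now show that a displacement can be carried from each stage to the next. The rescaled displacement at the beginning of stage $k$ is
$$
\zeta_k(x)=x-\ell_k^{-1}g(t_{k+1},\ell_kx),\qquad x\in\Omega/\ell_k .
$$
It depends only on $g_0$ and on the controls of the earlier stages. For $\eta>0$ consider the property
\begin{equation}\tag{$H_k$}
|\zeta_k|\le\eta^{1/2}\text{ everywhere, and }\ |\zeta_k-\eta\xi_0|\le\eta^{3/2}\text{ on }\{|x|\ge1\}\text{ for some }\xi_0\in\mathcal C .
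\end{equation}

\begin{proposition}\label{PROP-step}
Let $\eta$ be small and then $k_0$ large. Assume that $\|g_0-\id\|_\infty\le\ell_N$, that $k_0\le k\le N$ and that $(H_k)$ holds. Then $\nu_k\in\mathcal N$ can be chosen so that $(H_{k-1})$ holds and
\begin{equation}\label{gap}
\sup_{I_k\times\Omega}|\tilde v-v|\ge\eta\,\ell_k/\tau_k .
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu_k=\nu$ be the control given by Proposition \ref{PROP-amp} for the field $\xi_0$ in $(H_k)$, and let $\xi$ solve \eqref{lin}. We work in the variables $(\sigma,x/\ell)$, keeping the name $g$ for the rescaled map. Let $x(\sigma)$ and $\tilde x(\sigma)$ be the positions of a particle in the reference and the perturbed flow. Thus $x=g(\sigma,\tilde x)$. Put $d=\tilde x-x$. By \eqref{split} and Lemma \ref{LE-static}, if $k_0$ is large in terms of $\eta$,
\begin{equation}\label{ode}
\dot x=V(x)+O(\eta^2),\qquad\dot{\tilde x}=V(\tilde x)+W(\tilde x)+O(\eta^2),\qquad W=K*b,\quad b=\nu-\nu\circ g .
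\end{equation}
All constants in this proof are independent of $\eta$, $k$ and $N$. We call a particle \emph{inner} if $|\tilde x(0)|<1$ and \emph{outer} otherwise.

\medskip\noindent{\bf Size of the displacement.}
As long as $|d|\le1/4$ for all particles, $b$ is supported in $B_4$, and both positions of an inner particle lie in $B_2$, where $\nu=0$. So if $D(\sigma)$ is the supremum of $|d|$ over the outer particles, then $\|b\|_\infty+\|W\|_\infty\le CD$. Since $D(0)\le(M_0+1)\eta$, Gronwall's lemma gives $D\le C\eta$. For the inner particles, \eqref{gentle} gives $|d|\le e^{1/8}(\eta^{1/2}+C\eta)$. For small $\eta$ these bounds therefore hold on all of $[0,1]$, and $|d|\le2\eta^{1/2}$. Since
$$
\zeta_{k-1}(\tilde x(1)/\lambda)=d(1)/\lambda,
$$
the first part of $(H_{k-1})$ follows.

\medskip\noindent{\bf Linearization.}
For an outer particle set $e=d-\eta\xi(\sigma,\tilde x)$. By \eqref{lin} and \eqref{ode},
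$$
\dot e=e\cdot\nabla V(\tilde x)+K*(b-\eta\xi\cdot\nabla\nu)(\tilde x)+O(\eta^2).
$$
The function $b-\eta\xi\cdot\nabla\nu$ equals $e\cdot\nabla\nu+O(\eta^2)$ at the position $\tilde x$ of an outer particle, and it vanishes at that of an inner one. As $|e(0)|\le\eta^{3/2}$, Gronwall's lemma gives $|e|\le C\eta^{3/2}$. Consequently
\begin{equation}\label{Wclose}
\big[\eta^{-1}W-K*(\xi\cdot\nabla\nu)\big]_5\le C\eta^{1/2}.
\end{equation}

\medskip\noindent{\bf The far field.}
The constant in the bound on $e$ may be large. Far from the sinks, however, the amplified part of the error is smooth, and we absorb it in the new element of $\mathcal C$. Let $\widehat\xi$ solve $\mathcal L\widehat\xi=\eta^{-1}W$, $\widehat\xi(0)=\xi_0$, along the trajectories of $V$ that stay in $\{|x|\ge5\}$. There $V$ and $W$ are divergence-free, hence so is $\widehat\xi$. By \eqref{transport} and \eqref{Wclose}, $[\widehat\xi-\xi]_6\le C\eta^{1/2}$. So Proposition \ref{PROP-amp} shows that $\mathcal S\widehat\xi(1)\in\mathcal C$ for small $\eta$.

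A particle with $|\tilde x(1)|\ge\lambda$ stays in $\{|x|\ge8\}$, and $\widehat e=d-\eta\widehat\xi(\sigma,\tilde x)$ satisfies
$$
\dot{\widehat e}=\widehat e\cdot\nabla V(\tilde x)+O(\eta^2).
$$
By \eqref{gentle}, $|\widehat e(1)|\le2\eta^{3/2}+C\eta^2\le\lambda\eta^{3/2}$. This is the second part of $(H_{k-1})$, with the field $\mathcal S\widehat\xi(1)$.

\medskip\noindent{\bf The gap.}
By \eqref{nondeg} and $(H_{k-1})$, there is a particle with $|\tilde x(1)|=3\lambda$ and $|d(1)|\ge\lambda\varepsilon_0\eta/2\ge4(M_0+2)\eta$. If \eqref{gap} failed, this particle would satisfy $|\dot d|\le|V(\tilde x)-V(x)|+\eta+C\eta^2$. By \eqref{gentle} we would get $|d(1)|\le2(M_0+2)\eta$, a contradiction.
\end{proof}

We can now conclude this section.

\medskip
\begin{proof}[Proof of Theorem \ref{THEO-flow}]
Fix $\eta$ small and $k_0$ large, and set $T_0=t_{k_0+1}$. Let $\psi^\flat$ be a smooth function, decaying like $1/|x|$, such that $\nabla^\perp\psi^\flat=\overline{x^{-2}}$ for $|x|\ge1/2$. For $N>k_0$ and $\theta\in[0,1]$, let $g_0^{N,\theta}$ be the flow at time $-\theta\eta$ of the field $\nabla^\perp\big(\ell_N^2\chi(x)\psi^\flat(x/\ell_N)\big)$. It preserves area and is within $\ell_N$ of the identity. For $\theta=1$ we have $\zeta_N=\eta\nabla^\perp\psi^\flat+O(\eta^2+\eta\ell_N^2)$, so $(H_N)$ holds.

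Using Proposition \ref{PROP-step}, we choose successively controls $\nu^N_N,\nu^N_{N-1},\dots,\nu^N_{k_0}$ such that the solution of \eqref{pert} with $\theta=1$ satisfies \eqref{gap} for $k_0\le k\le N$. Since $\mathcal N$ is finite, a diagonal argument gives a sequence $(\nu_k)_{k\ge k_0}$ and a subsequence of $N$ along which $\nu_k^N=\nu_k$ for all $k\le k_N$, where $k_N\leq N$ and $k_N\to\infty$. Let $(P,X)$ be the reference flow of this sequence. Lemma \ref{LE-ref} proves (a).

Keep the controls $\nu_k^N$ and let $\theta$ vary. By Lemma \ref{LE-exist},
$$
j_N(\theta)=\sup_{I_{k_0+1}\times\Omega}|\tilde v-v|
$$
is continuous, and $j_N(0)=0$ because $(P,\id)$ solves \eqref{pert}. Also $j_N(1)\ge j_*:=\eta\ell_{k_0+1}/\tau_{k_0+1}$. Given $j\in(0,j_*]$, choose $\theta_N$ with $j_N(\theta_N)=j$. Let $(Q_N,g_N)$ be the corresponding solution, with $Q_N=1$ before $t_{N+1}$.

By the push-forward property and \eqref{split}, $\kappa(t,g_N)$ is bounded in every $L^q((0,T_0)\times\Omega)$, $q<\infty$. The $L^5$ estimate in the proof of Lemma \ref{LE-static} and (F1) show that the $Q_N$ are equicontinuous. Then \eqref{wtilde} and (F1) bound them in every $W^{2,1}_q$. So a subsequence converges uniformly, together with its gradients, to some $Q$. The velocity of $Q$ differs from $v$ by exactly $j$ in the uniform norm on $I_{k_0+1}\times\Omega$. Hence different values of $j$ give different functions $Q$.

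On $[\varepsilon_N,T_0]$, with $\varepsilon_N=t_{k_N+1}$, the reference fields of $(\nu_k^N)$ and $(\nu_k)$ coincide. There $Y_N=g_N^{-1}\circ X$ is the flow of a Darcy flow with density $Q_N$ and mass $m$. By Lemma \ref{LE-static}, $|Y_N-X|\le Ck^C\ell_k\le Ct$ on $I_k$.

Finally, the choice $\theta_N=0$ gives $Q=P$. The choice $\theta_N=1$ gives a limit that satisfies \eqref{gap} for every $k>k_0$. This proves (b).
\end{proof}

\section{Application to the age-structured problem}

In this section we prove Theorem \ref{THEO-age}. As in \cite{BI1}, we follow the age distribution along each particle, where it solves the Lotka--McKendrick problem
\begin{equation}\label{LM}
(\partial_t+\partial_a)U=-\mu U,\qquad U(t,0)=\int_0^{a_\dagger}\beta U\d a,\qquad U(0,\cdot)=U_0 .
\end{equation}
We first show that any mass that decreases fast enough is the total population of a solution of \eqref{LM}.

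\begin{lemma}\label{LE-age}
Let Assumption \ref{ASS} hold and let $c_0>0$. There are $S_0,M>0$ with the following property. For $0<T<S\le S_0$ there is a linear map $m\mapsto U_0$, bounded from $C^{j+1}([0,S])$ to $C^j([0,a_\dagger])$ for every $j\geq0$, such that the solution of \eqref{LM} satisfies $\int U(t,a)\d a=m(t)$ on $[0,T]$. Moreover $U_0\ge0$ whenever
\begin{equation}\label{fast}
m\ge c_0\,m(0)\ge0\quad\text{and}\quad-m'\ge Mm\quad\text{on }[0,S].
\end{equation}
\end{lemma}

\begin{proof}
Take $S_0<a_\dagger/2$. For $t\le S$ we have
$$
\frac{\rm d}{{\rm d}t}\int U\d a=\mathcal G[U_0](t)-\pi(t)U_0(a_\dagger-t),\qquad\mathcal G[U_0]=\int(\beta-\mu)U\d a,\quad\pi(t)=e^{-\int_{a_\dagger-t}^{a_\dagger}\mu}.
$$
Integrate \eqref{LM} along the characteristics. Then $U(t,0)$ and $\mathcal G[U_0](t)$ are each the sum of a Volterra convolution of $U(\cdot,0)$ with a smooth kernel and of a term $\int_0^{a_\dagger-t}k(t,a)U_0(a)\d a$ with $k$ smooth. Hence $\mathcal G$ is bounded from $L^1$ to $C^0$, uniformly in $S$, and from $C^j$ to $C^{j+1}$.

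Let $\vartheta\in C_c^\infty([0,S))$ satisfy $0\le\vartheta\le1$ and $\vartheta=1$ on $[0,T]$. Let $\phi\in C_c^\infty((a_\dagger/2,a_\dagger))$ be nonnegative with integral $1$. We look for $U_0$ such that
$$
U_0(a_\dagger-t)=\vartheta(t)f(t)+c\,\phi(t),\qquad f=\frac{-m'+\mathcal G[U_0]}{\pi}\text{ on }[0,S],\qquad c=m(0)-\int_0^S\vartheta f .
$$
This is an affine fixed point problem in $L^1$ with Lipschitz constant $O(S)$. For small $S_0$ it has a unique solution, which is linear in $m$ and satisfies $\|U_0\|_{L^1}\le C(|m(0)|+\|m'\|_{L^1})$. The $C^j$ bounds follow by induction. The total population has initial value $m(0)$ and derivative $m'$ on $[0,T]$.

Under \eqref{fast} we have $\|m'\|_{L^1}\le(1-c_0)m(0)$, and so $|\mathcal G[U_0]|\le Cm(0)$. Thus $\pi f\ge(Mc_0-C)m(0)$ and $c\ge(c_0-CS)m(0)$. Both are nonnegative for large $M$ and small $S_0$.
\end{proof}

The next lemma removes the singularity of the rate $r$ at $y=0$ by adding an initial phase to the flow of Theorem \ref{THEO-flow}.

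\begin{lemma}\label{LE-hole}
There is a Darcy flow $(P^-,X^-)$ on an interval $[-T_1,0]$, with $X^-(-T_1,\cdot)=\id$ and $P^-(0,\cdot)=1$, such that the following hold.
\begin{itemize}
\item[{\rm (i)}] Its mass is $m^-(t,z)=P_0(z)\exp(-\int_{-T_1}^tr^-(s,z)\d s)$, where $r^-$ is bounded and $P_0=P^-(-T_1,\cdot)$ vanishes exactly at $z=0$.
\item[{\rm (ii)}] Let $y(z)=X^-(0,z)$. The function $\overline m$ equal to $m^-$ for $t\le0$ and to $m^-(0,z)\,m(t,y(z))$ for $t\ge0$ belongs to $C^\infty([-T_1,T_0']\times\Ob)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi$ be the solution in (F4) with datum $\exp(-|x|^2-|x|^{-2})$. It is positive for $x\ne0$, and there is $T_1>3$ such that it is positive everywhere from time $T_1-3$ on. Take $\chi\in C_c^\infty(\Omega)$ radial, supported in a disc contained in $\Omega$, with $0\le\chi\le1$ and $\chi=1$ near $0$. Take a smooth function $\theta(t)\in[0,1]$ equal to $1$ for $t\le-2$ and to $0$ for $t\ge-1$. Set
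$$
P^-(t,x)=\theta(t)\chi(x)\,\Pi(t+T_1,x)+1-\theta(t)\chi(x),
$$
and define $\kappa^-$ by \eqref{ref}, with $P^-$ in place of $P$. We have $\kappa^-=0$ near $x=0$ for $t\le-2$, and $P^-$ is smooth and positive except on $[-T_1,-3]\times\{0\}$. So $\kappa^-$ is smooth on $[-T_1,0]\times\Ob$. It vanishes for $t\geq-1$.

The velocity is radial. For $t\le-2$, the mass $\int_{B_{|X^-|}}P^-\d x$ is constant along the trajectories near the origin. So these trajectories neither reach nor leave the origin, and $X^-(t,\cdot)$ is a diffeomorphism of $\Ob\setminus\{0\}$. This proves (i), with $r^-=\kappa^-(t,X^-)$.

Since $r$ is flat at $t=0$, the function $\overline m$ is smooth for $z\ne0$. For small $\rho$ let $\mathcal M(\rho)=\int_{B_\rho}P_0$. Integrating over the annulus $\rho-\rho^3<|z|<\rho$ gives $\mathcal M(\rho)\ge c\rho^4e^{-\rho^{-2}}$. Hence $|\mathcal M^{(j)}|\le C_j\rho^{-C_j}\mathcal M$. At $t=-3$ the density is smooth, radial and positive, and afterwards the flow is smooth and radial. Therefore, near $z=0$,
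$$
y(z)=\mathcal M(|z|)^{1/2}\,\Theta(\mathcal M(|z|))\,\frac z{|z|},
$$
with $\Theta$ smooth and positive near $0$. It follows that
$$
|\nabla^jy(z)|\le C_j|z|^{-C_j}|y(z)|,\qquad L(y(z))\le C|z|^{-2}.
$$
By \eqref{rate} and the chain rule, every derivative of $r(t,y(z))$ is bounded by a power of $1/|z|$. The same is true of $r^-$, which near $z=0$ vanishes for $t\le-2$ and is a smooth function of $(t,y(z))$ for $t\ge-3$. Thus $\overline m/P_0$ is bounded and its derivatives grow at most like powers of $1/|z|$. As $P_0$ vanishes to infinite order at $0$, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THEO-age}]
For (b) we start from the Darcy flow of Theorem \ref{THEO-flow} and set $y(z)=z$. For (a) we let the flow of Lemma \ref{LE-hole} precede it, and we relabel $X$ and the $Y_N$ by means of $y(z)$. In both cases we have a Darcy flow on an interval $[t_-,T_0']$, equal to the identity at $t_-$. Its mass $\overline m$ satisfies
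\begin{equation}\label{massbounds}
C^{-1}\le\frac{\overline m(t,z)}{\overline m(t_-,z)}\le C,\qquad-C\le-\frac{\partial_t\overline m}{\overline m}\le CL(y(z))^2,
\end{equation}
and $y(\cdot)$ pushes $\overline m(0,z)\d z$ forward to the Lebesgue measure on $\Omega$.

\medskip\noindent{\bf The datum.}
We use the change of variables of Gurtin and MacCamy \cite{GM77}. Multiplying the density and the mass by a smooth function $c(t)>0$, and using the new time $\int_{t_-}^tc^{-\gamma}$, transforms Darcy flows into Darcy flows. Take $c(t)=Ae^{-(C+1)t}$, with $C$ as in \eqref{massbounds}. Let $t_*$, $T$ and $S$ be the new times that correspond to $0$, $T_0$ and $T_0'$. As $A\to\infty$, we have $S\to0$. The relative rate of decrease of the new mass is at least $c^\gamma$, which tends to infinity, and its ratio to its initial value has a lower bound $c_0>0$ independent of $A$. We fix $A$ so large that $S\le S_0$ and \eqref{fast} holds for every $z$.

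From now on $P$, $X$, $m$, $Q$, $Q_N$ and $Y_N$ denote the transformed objects. Let $u_0(\cdot,z)\ge0$ be the image of $m(\cdot,z)$ under the map of Lemma \ref{LE-age}, and let $U(t,a,z)$ be the corresponding solution of \eqref{LM}. Then $\int u_0\d a=P(0,\cdot)$. In case (a), $u_0$ is smooth by Lemma \ref{LE-hole}. In case (b), it is smooth for $z\ne0$. In both cases \eqref{massbounds} gives
\begin{equation}\label{Ubound}
0\le U(t,a,z)\le C\|m(\cdot,z)\|_{C^1}\le C\,m(t,z)L(y(z))^2 .
\end{equation}

\medskip\noindent{\bf From flows to solutions.}
Let $(\widetilde P,Y)$ be any Darcy flow with mass $m$ on an interval $[t',T]$. Define
$$
u(t,a,Y(t,z))=\widetilde P(t,Y(t,z))\,\frac{U(t,a,z)}{m(t,z)} .
$$
Then $\int u\d a=\widetilde P$, and $Y(t,\cdot)$ pushes $U(t,a,z)\d z$ forward to $u(t,a,x)\d x$. Test \eqref{LM} against $\varphi(t,a,Y(t,z))$ and integrate in $z$. This gives \eqref{weak} on $(t',T)$, with the initial term replaced by
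\begin{equation}\label{initial}
\iint U(t',a,z)\,\varphi(t',a,Y(t',z))\d a\d z .
\end{equation}
Moreover, by \eqref{massbounds} and \eqref{Ubound},
$$
\iint u^q\d a\d x\le C_q\|\widetilde P\|_\infty^{q-1}\int L(y(z))^{2q}m(t,z)\d z\le C_q\|\widetilde P\|_\infty^{q-1}\int_\Omega L(y)^{2q}\d y .
$$
In particular $(P,X)$ yields a weak solution $u^P$ of \eqref{GM} on $(0,T)$.

\medskip\noindent{\bf The other solutions.}
Let $Q$ be one of the functions in Theorem \ref{THEO-flow} (b), and let $u_N$ be associated with $(Q_N,Y_N)$, extended by zero to $(t_*,T)$. A subsequence converges weakly-$*$ in every $L^\infty(t_*,T;L^q)$, $1<q<\infty$, to some $u\ge0$ with $\int u\d a=Q$. We set $u=u^P$ for $t<t_*$.

Fix $t'>t_*$. The velocities of the $Q_N$ converge uniformly, so we can pass to the limit in the triple integral of \eqref{weak} over $(t',T)$. The terms \eqref{initial} for $Y_N$ and for $X$ differ by at most $C_\varphi(t'-t_*)$, uniformly in $N$. Hence the triple integrals over $(t',T)$ for $u$ and for $u^P$ differ by at most the same amount. Letting $t'\to t_*$ shows that they agree over $(t_*,T)$. Therefore $u$ satisfies \eqref{weak} with the datum $u_0$.

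The total population of $u$ is $P$ on $[0,t_*]$ and $Q$ on $[t_*,T]$. It is a density, since $P$ and $Q$ agree at $t_*$. All the remaining assertions now follow from Theorem \ref{THEO-flow} (b).
\end{proof}

\end{document}
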